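\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Universality of the Golomb and Kirch spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all subspaces of the Golomb space $\IN_\tau$: a topological space embeds into $\IN_\tau$ if and only if it is countable, first-countable, Hausdorff and locally totally disconnected. For the Kirch space $\IN_\kappa$ the last condition disappears, so $\IN_\kappa$ is universal for countable first-countable Hausdorff spaces. In both cases the embedding can be chosen closed. We also characterize the spaces that admit a continuous bijection onto $\IN_\tau$ or $\IN_\kappa$. Finally, we show that outside a set of arbitrarily small upper density, every function $\IN\to\IN$ coincides with a continuous open surjection of $\IN_\tau$, and every permutation of $\IN$ coincides with a continuous permutation. This answers a question of Banakh, Mioduszewski and Turek.
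\end{abstract}

\maketitle

One of the simplest countable connected Hausdorff spaces is the set $\IN$ of positive integers with the topology $\tau$ whose basic open sets are the progressions $a,a+b,a+2b,\dots$ with $\gcd(a,b)=1$. It goes back to Brown \cite{Brown} and Golomb \cite{Golomb}, and $\IN_\tau=(\IN,\tau)$ is called the {\em Golomb space}. Kirch \cite{Kirch} found that allowing only square-free differences $b$ gives a weaker Hausdorff topology $\kappa$, which is both connected and locally connected. The space $\IN_\kappa=(\IN,\kappa)$ is the {\em Kirch space}.

Banakh, Mioduszewski and Turek \cite{BMT} took up the problem of describing the topological structure of $\IN_\tau$. They showed that the primes form a copy of the space $\IQ$ of rationals, that there are continuum many continuous self-maps, and that homeomorphisms fix $1$ and permute the primes. Later work concentrated on homeomorphisms. Both spaces turned out to be rigid \cite{BST}, \cite{BStT}; see \cite{Meng} for intermediate topologies and \cite{CLP}, \cite{Spirito} for other rings. Subspaces and continuous maps have remained much less understood. In particular, it was asked in \cite[\S4]{BMT} whether the continuous self-maps of $\IN_\tau$ are dense among all self-maps of $\IN$.

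For subspaces there is a classical model. By Sierpi\'nski's theorem \cite{Sier}, $\IQ$ contains a copy of every countable first-countable regular space. Banakh and Stelmakh \cite{BS} went beyond regular spaces by proving that the infinite-dimensional rational projective space $\IQ\mathsf P^\infty$ contains every countable second-countable {\em coregular} space. This is the closest earlier result known to us.

In this paper we prove that no separation axiom beyond Hausdorff's is needed, and that the Kirch space is itself a universal space: it contains a closed copy of {\em every} countable first-countable Hausdorff space. The Golomb space has exactly one further obstruction, which is local total disconnectedness (Section~\ref{s:sub}). In Section~\ref{s:cond} we describe the spaces that map onto $\IN_\tau$ or $\IN_\kappa$ by a continuous bijection. For the Kirch space they include all infinite countable connected Hausdorff spaces. In Section~\ref{s:self} we answer the question of \cite{BMT} by an approximation theorem of Lusin type.

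The proofs are elementary. Defining a map point by point with the help of the Chinese Remainder Theorem is an idea used in \cite[\S4]{BMT}, and earlier by Hall \cite{Hall} for congruence-preserving sequences. Surjectivity is obtained by the usual back-and-forth method. The additional idea here is to let each prime $q$ be governed by an open set which is chosen only after finitely many values of the map are known, and to send all points outside that set to multiples of $q$.

\section{Preliminaries and notations}

We put $\IN_0=\IN\cup\{0\}$ and $[1,N]=\{1,\dots,N\}$, and write $\Pi$ for the set of primes. Finite sets count as countable. For $a\in\IZ$ and $b\in\IN$ the set
$$[a]_b:=\IN\cap(a+b\IZ)$$
is called a {\em class modulo $b$}. If two classes intersect and their moduli are powers of the same prime, then one of them contains the other.

Apart from the infinitude of primes, we need only one fact from number theory.

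\begin{theorem}[Chinese Remainder Theorem]\label{CRT}
If $b_1,\dots,b_n\in\IN$ are pairwise coprime, then any intersection $\bigcap_{i=1}^n[a_i]_{b_i}$ is a class modulo $b_1\cdots b_n$. In particular, it is infinite.
\end{theorem}

For coprime $x,b\in\IN$ the class $[x]_b$ is a union of basic open sets, and $[x]_{bp}\subset x+b\IN_0$ for every prime $p>xb$. So the classes $[x]_b$ with $\gcd(x,b)=1$ form a neighborhood base at $x$ in $\IN_\tau$, and those with square-free $b$ form one in $\IN_\kappa$. Consequently, both spaces are first-countable, Hausdorff and have no isolated points. Moreover, a map $f:X\to\IN_\tau$ is continuous if and only if the set $f^{-1}([a]_{q^k})$ is open for all $q\in\Pi$, $k\in\IN$ and $a\notin q\IZ$. For maps into $\IN_\kappa$ the same holds with $k=1$.

As in \cite{BMT}, a space is called {\em totally disconnected} if its closed-and-open sets separate points. A space is {\em locally totally disconnected} if each of its points has an open neighborhood which is a totally disconnected subspace. The last item of the next lemma is essentially contained in \cite[\S3]{BMT}.

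\begin{lemma}\label{l:td}
\begin{enumerate}
\item A space admitting a continuous injection into a (locally) totally disconnected space is (locally) totally disconnected.
\item A union of pairwise disjoint open totally disconnected subspaces is totally disconnected.
\item A countable space is totally disconnected if and only if continuous real-valued functions separate its points. In particular, countable regular Hausdorff spaces are totally disconnected.
\item For each prime $q$ the open subspace $\IN\setminus q\IN$ of $\IN_\tau$ is totally disconnected. Hence $\IN_\tau$ is locally totally disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take preimages. For (2), note that each of the subspaces is closed-and-open in the union. In (3), a continuous function $\phi$ with $\phi(x)<\phi(y)$ omits some value $r$ between $\phi(x)$ and $\phi(y)$, and then $\{\phi<r\}$ is closed-and-open. The converse is clear, and countable regular spaces are Lindel\"of and hence normal. In (4), for each $k$ the classes modulo $q^k$ partition $\IN\setminus q\IN$ into open sets, and these partitions separate points.
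\end{proof}

\section{Finite approximations of continuous maps}\label{s:approx}

In this section $X$ is a countable Hausdorff space. We treat two cases in parallel.
\begin{itemize}
\item In the {\em Golomb case} the target space is $T=\IN_\tau$, and $X$ is assumed to be locally totally disconnected. An open subset of $X$ is called {\em small} if it is totally disconnected.
\item In the {\em Kirch case} the target space is $T=\IN_\kappa$, nothing more is assumed about $X$, and every open subset of $X$ is called {\em small}.
\end{itemize}
In both cases the small sets form a base of $X$, and a union of pairwise disjoint small sets is small.

\begin{definition}
Let $q\in\Pi$ and $k\in\IN$, where $k=1$ in the Kirch case. A {\em $q$-chart of level $k$} is a function $c$ assigning a class $c(x)\subset\IN$ to each $x\in X$ so that, for some small (possibly empty) open set $D\subset X$,
\begin{enumerate}
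\item $c(x)=[0]_q$ for all $x\in X\setminus D$;
\item $c$ is locally constant on $D$, and its values there have the form $[a]_{q^k}$ with $a\notin q\IZ$.
\end{enumerate}
The set $D$ is the {\em support} of $c$. A $q$-chart $c'$ {\em refines} $c$ if its level is at least $k$ and $c'(x)\subset c(x)$ for all $x\in X$. A function $f$ {\em respects} $c$ if $f(x)\in c(x)$ for all $x$ in its domain.
\end{definition}

\begin{definition}
An {\em approximation} consists of an injective function $f:A\to\IN$ on a finite set $A\subset X$, a finite set $S\subset\Pi$, and for each $q\in S$ a $q$-chart $c_q$ which $f$ respects. It is {\em extended} by an approximation $(f',S',(c'_q))$ if $f'$ extends $f$, $S\subset S'$, and $c'_q$ refines $c_q$ for every $q\in S$.
\end{definition}

The next three lemmas give three ways of extending an approximation $(f,S,(c_q))$ with domain $A$.

\begin{lemma}\label{l:point}
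Any point $x\in X\setminus A$ can be added to the domain without changing the charts.
\end{lemma}

\begin{proof}
By Theorem~\ref{CRT}, the set $\IN\cap\bigcap_{q\in S}c_q(x)$ is infinite. Let $f(x)$ be any of its elements outside $f(A)$.
\end{proof}

\begin{lemma}\label{l:prime}
Let $q\in\Pi\setminus S$, and let $V_a$, $a\in A$, be pairwise disjoint small neighborhoods of the points of $A$. Put
$$c_q(x)=\begin{cases}[f(a)]_q&\text{if $x\in V_a$ for some $a\in A$},\\ [0]_q&\text{otherwise}.\end{cases}$$
Then $c_q$ is a $q$-chart of level $1$ which $f$ respects.
\end{lemma}

\begin{proof}
The support is the union of those $V_a$ for which $q$ does not divide $f(a)$. This set is small and $c_q$ is locally constant on it. Clearly $f(a)\in c_q(a)$ for $a\in A$.
\end{proof}

Such neighborhoods $V_a$ exist, and can be taken inside any prescribed ones, because $X$ is Hausdorff and $A$ is finite. Total disconnectedness is used only in the following lemma.

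\begin{lemma}\label{l:level}
In the Golomb case, any chart $c_q$ of level $k$ is refined by a chart of level $k+1$ which $f$ respects.
\end{lemma}

\begin{proof}
The support $D$ of $c_q$ is totally disconnected, and the finitely many fibers of $c_q$ in $D$ are closed-and-open in $D$. Hence $D$ has a finite partition into closed-and-open pieces such that each piece contains at most one point of $A$ and $c_q$ is constant on it. To a piece containing $a\in A$ assign the class $[f(a)]_{q^{k+1}}$, which lies in $c_q(a)$. To each other piece assign any class modulo $q^{k+1}$ contained in the value of $c_q$ on that piece. Outside $D$ keep the value $[0]_q$.
\end{proof}

A sequence of approximations, each extending the previous one, is called {\em complete} if every point of $X$ eventually belongs to the domain, every prime $q$ eventually has a chart, and in the Golomb case the levels of the $q$-charts tend to infinity for every $q$. The union of the functions in such a sequence is its {\em limit}.

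\begin{lemma}\label{l:limit}
The limit $f$ of a complete sequence is a continuous injection $X\to T$. It respects every chart that occurs in the sequence.
\end{lemma}

\begin{proof}
Injectivity is clear. Given $x\in X$ and a chart $c$ in the sequence, pass to a later approximation whose domain contains $x$. It has a chart $c'$ refining $c$, so $f(x)\in c'(x)\subset c(x)$.

Now let $q\in\Pi$, $a\notin q\IZ$ and $k\in\IN$, where $k=1$ in the Kirch case. Take a $q$-chart $c$ of level at least $k$ from the sequence, and let $D$ be its support. Since $f$ respects $c$,
$$f^{-1}([a]_{q^k})=\{x\in D:c(x)\subset[a]_{q^k}\}.$$
This set is open, because $D$ is open and $c$ is locally constant on $D$.
\end{proof}

\section{Subspaces of the Golomb and Kirch spaces}\label{s:sub}

The following two theorems are the main results of the paper.

\begin{theorem}\label{t:Golomb}
For a topological space $X$ the following conditions are equivalent:
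\begin{enumerate}
\item $X$ is homeomorphic to a subspace of the Golomb space;
\item $X$ is homeomorphic to a closed subspace of the Golomb space;
\item $X$ is countable, first-countable, Hausdorff and locally totally disconnected.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:Kirch}
For a topological space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to a subspace of the Kirch space;
\item $X$ is homeomorphic to a closed subspace of the Kirch space;
\item $X$ is countable, first-countable and Hausdorff.
\end{enumerate}
\end{theorem}

Both follow from one lemma, in which first-countability plays no role.

\begin{lemma}\label{l:emb}
Let $X$ and $T$ be as in Section~\ref{s:approx}, and let $\U$ be a countable family of open subsets of $X$. For every approximation there is a continuous injection $f:X\to T$ such that
\begin{enumerate}
\item $f$ extends the function of the approximation and respects its charts;
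\item $f(U)$ is open in $f(X)$ for each $U\in\U$;
\item $f(X)$ is closed in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Arrange the countably many tasks listed below in a sequence. Starting from the given approximation, carry them out one after another. In each task $(f,S,(c_q))$ is the current approximation and $A$ is its domain.

\begin{itemize}
\item[(a)] For each $x\in X$: ensure that $x\in A$, using Lemma~\ref{l:point}.
\item[(b)] For each $q\in\Pi$ and $k\in\IN$ (only $k=1$ in the Kirch case): ensure that $q$ has a chart of level at least $k$, using Lemmas~\ref{l:prime} and~\ref{l:level}.
\item[(c)] For each $U\in\U$ and $x\in U$: first ensure that $x\in A$. Then choose a prime $q\notin S$ greater than all numbers in $f(A)$, and add the $q$-chart of Lemma~\ref{l:prime} with $V_x\subset U$.
\item[(d)] For each $n\in\IN$: if $n\notin f(A)$, choose a prime $q\notin S$ greater than $n$ and all numbers in $f(A)$, and add the $q$-chart of Lemma~\ref{l:prime}.
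\end{itemize}

By (a) and (b) the resulting sequence is complete. By Lemma~\ref{l:limit}, its limit $f$ is a continuous injection satisfying (1).

Consider the task (c) for a pair $x\in U$. The numbers $f(a)$, $a\in A$, are distinct and non-zero modulo the prime $q$ chosen there. So $[f(x)]_q$ is a neighborhood of $f(x)$ in $T$, and $V_x$ is exactly the set on which the new chart takes this value. As $f$ respects the chart, $f^{-1}([f(x)]_q)=V_x\subset U$. This proves (2).

Finally, let $n\in\IN\setminus f(X)$. The chart added in the task (d) for $n$ takes only the values $[0]_q$ and $[f(a)]_q$ with $a\in A$. All of them are disjoint from the neighborhood $[n]_q$ of $n$. So this neighborhood misses $f(X)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:Golomb} and~\ref{t:Kirch}]
The implication $(2)\Ra(1)$ is trivial. The implication $(1)\Ra(3)$ holds because the properties in (3) are hereditary and the target space has them; see Lemma~\ref{l:td}. For $(3)\Ra(2)$, note that a countable first-countable space has a countable base $\U$. Apply Lemma~\ref{l:emb} to $\U$ and the empty approximation.
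\end{proof}

Since $\Pi\subset\IN_\tau$ is a copy of $\IQ$ \cite[\S3]{BMT}, the primes are universal for countable metrizable spaces. Arithmetic progressions, for instance the odd numbers, occupy a natural level between $\Pi$ and the whole of $\IN_\tau$.

\begin{corollary}
Let $a$ and $b>1$ be coprime. A space $X$ embeds into the subspace $[a]_b$ of $\IN_\tau$ if and only if it is countable, first-countable and totally disconnected.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{l:td}(4). Conversely, if $X$ is totally disconnected, then $X$ is Hausdorff and is a small subset of itself. Write $b=\prod_{q\in S}q^{k_q}$ with all $k_q\ge1$. Apply Lemma~\ref{l:emb} to a countable base and the approximation with empty domain and the constant charts $c_q(x)=[a]_{q^{k_q}}$, $q\in S$.
\end{proof}

Without first-countability, the Kirch space plays the role that the unit interval plays in Tychonoff's embedding theorem.

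\begin{corollary}
Every countable Hausdorff space $X$ of infinite weight $\lambda$ embeds into the power $(\IN_\kappa)^\lambda$.
\end{corollary}

\begin{proof}
For each member $U$ of a base of cardinality $\lambda$, Lemma~\ref{l:emb} gives a continuous injection $f_U:X\to\IN_\kappa$ with $f_U(U)$ open in $f_U(X)$. The diagonal product of these maps is an embedding.
\end{proof}

Following \cite{BS}, a Hausdorff space $X$ is {\em coregular} if $X\setminus(\overline{U_1}\cap\dots\cap\overline{U_n})$ is regular for all non-empty open sets $U_1,\dots,U_n\subset X$.

\begin{corollary}\label{c:examples}
The Golomb space contains a closed copy of each of the following spaces:
\begin{enumerate}
\item every finite power of $\IN_\tau$;
\item the topological sum of countably many copies of $\IN_\tau$;
\item every countable second-countable coregular space, in particular $\IQ\mathsf P^\infty$.
\end{enumerate}
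\end{corollary}

\begin{proof}
We only have to check local total disconnectedness. It is preserved by finite products and by sums. If a coregular space $X$ has more than one point, then each $x\in X$ lies outside the closure of some non-empty open set $U$. The countable regular neighborhood $X\setminus\overline U$ of $x$ is totally disconnected by Lemma~\ref{l:td}(3).
\end{proof}

Item (2) strengthens the result of \cite[\S4]{BMT} that $\IN_\tau$ contains infinitely many disjoint infinite closed connected sets.

\begin{remark}
The two universal spaces are not interchangeable. By Theorem~\ref{t:Kirch}, $\IN_\kappa$ contains a closed copy of $\IN_\tau$. On the other hand, $\IN_\kappa$ is locally connected and $\IN_\tau$ is locally totally disconnected. So every continuous map $\IN_\kappa\to\IN_\tau$ is locally constant, and hence constant.
\end{remark}

\section{Condensations onto the Golomb and Kirch spaces}\label{s:cond}

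A space $X$ {\em condenses} onto $Y$ if there is a continuous bijection $X\to Y$. A space is {\em feebly compact} if every locally finite family of non-empty open sets in it is finite. In this section we prove the following characterization.

\begin{theorem}\label{t:cond}
A space $X$ condenses onto the Kirch space if and only if it is countable, Hausdorff and not feebly compact. It condenses onto the Golomb space if and only if, in addition, it is locally totally disconnected.
\end{theorem}

We need a standard observation.

\begin{lemma}\label{l:feeble}
A non-empty countable Hausdorff space $X$ without isolated points is not feebly compact.
\end{lemma}

\begin{proof}
Let $X=\{x_j:j\in\IN\}$ and $W_0=X$. Given a non-empty open set $W_{j-1}$, pick two distinct points of $W_{j-1}\setminus\{x_j\}$. Choose disjoint open neighborhoods $O_j,W_j\subset W_{j-1}$ of these points which both miss some neighborhood of $x_j$. Then $O_i\subset W_j$ for $i>j$, so the sets $O_j$ are pairwise disjoint and form a locally finite family.
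\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cond}]
By Lemma~\ref{l:feeble}, neither $\IN_\tau$ nor $\IN_\kappa$ is feebly compact. Under a continuous surjection, the preimages of the members of an infinite locally finite family of non-empty open sets again form such a family. Together with Lemma~\ref{l:td}, this shows that the conditions are necessary.

To prove sufficiency, let $X$ and $T$ be as in Section~\ref{s:approx}. Let $U_1,U_2,\dots$ be distinct non-empty open sets forming a locally finite family. Choose inductively indices $i_1<i_2<\dots$ and non-empty small sets $O_j\subset U_{i_j}$ so that $O_j$ meets only finitely many of the $U_i$, and $U_{i_{j+1}}$ misses $O_1,\dots,O_j$. The sets $O_j$ are pairwise disjoint and form a locally finite family. Fix a sequence $(y_j)$ in $\IN$ in which every positive integer occurs infinitely often.

Call a chart $c$ with support $D$ {\em rich} if, for all but finitely many $j$,
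\begin{equation}\label{e:rich}
y_j\in c(x)\ \text{ for all $x\in O_j$,}\qquad\text{and}\qquad O_j\cap D\ \text{ is closed in $D$}.
\end{equation}
Let $(f,S,(c_q))$ be an approximation with domain $A$ whose charts are all rich. We check that each of the following four extensions can be made with all charts remaining rich.

\smallskip
{\em Adding a point to the domain.} Lemma~\ref{l:point} does not change the charts.

\smallskip
{\em Adding a prime $q$.} In Lemma~\ref{l:prime} choose the sets $V_a$ so that they meet only finitely many $O_j$, say none with $j\ge J$. Change the chart to the value $[y_j]_q$ on $O_j$ for each $j\ge J$. The new support is the disjoint union of some of the sets $V_a$ and some of the sets $O_j$, $j\ge J$. So it is small, and each of these sets is closed-and-open in it. We get a rich chart which $f$ respects.

\smallskip
{\em Raising the level $k$ of $c_q$ in the Golomb case.} Let $D$ be the support of $c_q$. Choose $J$ so that, for all $j\ge J$, the set $O_j$ misses $A$ and \eqref{e:rich} holds for $c_q$. By local finiteness, $\bigcup_{j\ge J}(O_j\cap D)$ is closed-and-open in $D$. Take the chart given by Lemma~\ref{l:level}, and change it to the value $[y_j]_{q^{k+1}}$ on $O_j\cap D$ for each $j\ge J$. The result is locally constant on $D$, refines $c_q$, is rich, and is respected by $f$.

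\smallskip
{\em Adding a number $n\notin f(A)$ to the range.} Choose $j$ with $y_j=n$ so large that $O_j$ misses $A$ and \eqref{e:rich} holds for all the charts $c_q$, $q\in S$. Pick $x\in O_j$ and put $f(x)=n$. By \eqref{e:rich}, the extended function respects all the charts.

\smallskip
Starting from the empty approximation and alternating these extensions, we obtain a complete sequence in which every $n\in\IN$ eventually belongs to the range. By Lemma~\ref{l:limit}, its limit is a continuous bijection $X\to T$.
\end{proof}

An infinite connected Hausdorff space has no isolated points. So Theorem~\ref{t:cond} and Lemma~\ref{l:feeble} give the following.

\begin{corollary}
Every infinite countable connected Hausdorff space condenses onto the Kirch space. It condenses onto the Golomb space if and only if it is locally totally disconnected.
\end{corollary}

\section{Continuous self-maps of the Golomb space}\label{s:self}

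We say that a function $f:\IN\to\IN$ is {\em $\e$-close} to $g:\IN\to\IN$ if
$$|\{n\le N:f(n)\ne g(n)\}|\le\e N\quad\text{for every }N\in\IN.$$
The only homeomorphism of $\IN_\tau$ is the identity \cite{BST}. The main theorem of this section shows that continuous maps behave in the opposite way.

\begin{theorem}\label{t:Lusin}
Let $g:\IN\to\IN$ be any function and let $0<\e\le1$.
\begin{enumerate}
\item For each function $w:\IN\to\IN_0$ tending to infinity, there is a continuous map $f:\IN_\tau\to\IN_\tau$ which is $\e$-close to $g$ and satisfies $g\le f\le g+w$.
\item There is a continuous open surjection $f:\IN_\tau\to\IN_\tau$ which is $\e$-close to $g$.
\item If $g$ is bijective, then there is a continuous bijection $f:\IN_\tau\to\IN_\tau$ which is $\e$-close to $g$.
\end{enumerate}
\end{theorem}

The three items are obtained from one construction, which we describe first.

A {\em rule} is a pair $(B,R)$ of classes, called its {\em source} and its {\em target}. A function $f$ {\em obeys} the rule if $f(n)\in R$ for all $n\in B$ in its domain. Fix an enumeration $(x_t,q_t,k_t)$, $t\in\IN$, of $\IN\times\Pi\times\IN$, and put $M_t=\prod_{s\le t}q_s^{k_s}$.

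We shall choose numbers $N_1<N_2<\dots$ with $N_t\ge x_t$, starting with $f=g$ on $[1,N_1]$. At each step $t\in\IN$ we introduce at most two rules. Let $P_t$ be the least common multiple of the moduli of the sources introduced at steps $1,\dots,t$. Let $R_t(n)$ be the intersection of the targets of those rules from steps $1,\dots,t$ whose sources contain $n$. If there are no such rules, then $R_t(n)=\IN$. We also put $P_0=1$ and $R_0(n)=\IN$. Clearly, $R_t(n)$ depends only on $n$ modulo $P_t$.

At the beginning of step $t$ the function $f$ is defined on $[1,N_t]$ and obeys all the earlier rules. Write $(x,q,k)=(x_t,q_t,k_t)$ and
$$L_t=\max\{N_t,\ tP_{t-1},\ 2^{t+2}/\e\}.$$
We introduce the following rules, which are said to {\em belong} to $q$.
\begin{itemize}
\item[(R1)] If $q\notin\{q_1,\dots,q_{t-1}\}$, choose a prime $p(q)>L_t$ and introduce the rule $\big([0]_{p(q)},[0]_q\big)$.
\item[(R2)] If $q$ does not divide $f(x)$, choose $m$ with $p(q)^m>L_t$ and introduce the rule $\big([x]_{p(q)^m},[f(x)]_{q^k}\big)$.
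\end{itemize}
The source in (R1) misses $[1,N_t]$, and the source in (R2) meets $[1,N_t]$ only in $x$. So $f$ obeys the new rules. In (R2) the prime $p(q)$ does not divide $x$, since $f$ obeys the rule (R1) belonging to $q$. Hence the source and the target in (R2) are open in $\IN_\tau$.

To finish the step, we choose $N_{t+1}$ and values
\begin{equation}\label{e:values}
f(n)\in R_t(n)\quad\text{for }N_t<n\le N_{t+1}.
\end{equation}
The extended function obeys all the rules introduced so far. The next lemma shows that such values exist.

\begin{lemma}\label{l:consistent}
Each set $R_t(n)$ is a class modulo a divisor of $M_t$. If $n$ is coprime with $P_t$, then $R_t(n)$ is open in $\IN_\tau$.
\end{lemma}

\begin{proof}
Fix $q$, and consider the rules from steps $1,\dots,t$ which belong to $q$ and whose sources contain $n$. If $p(q)$ divides $n$, then the only such rule is (R1). Otherwise all of them are of type (R2). Let $(B,R)$ and $(B',R')$ be two of them, the second introduced at a later step $s$. The moduli of $B$ and $B'$ are powers of $p(q)$, and the second is larger because it exceeds $P_{s-1}$. So $x_s\in B'\subset B$, and hence $f(x_s)\in R\cap R'$. Therefore the targets under consideration are nested, and their intersection is a class modulo a power of $q$ dividing $M_t$. Theorem~\ref{CRT} now gives the first claim.

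If $n$ is coprime with $P_t$, then it lies in no source of type (R1) from these steps. So $R_t(n)$ is a finite intersection of open sets.
\end{proof}

Let $E$ be the set of numbers $n$ such that $N_t<n\le N_{t+1}$ and $R_t(n)\ne\IN$ for some $t$.

\begin{lemma}\label{l:cont}
Whatever choices are made, the resulting map $f:\IN_\tau\to\IN_\tau$ is continuous, and $|E\cap[1,N]|\le\e N/2$ for all $N$.
\end{lemma}

\begin{proof}
Let $x,k\in\IN$, and let $q$ be a prime not dividing $f(x)$. At the step with $(x_t,q_t,k_t)=(x,q,k)$ we introduced a rule whose source is a neighborhood of $x$ and whose target is $[f(x)]_{q^k}$. Since $f$ obeys all the rules, it is continuous.

Each $n\in E$ lies in a source introduced at some step $s$ with $N_s<n$. If this source has modulus $d$, then $n$ has the form $jd$ or $x_s+jd$ with $j\ge1$. So the source contributes at most $N/d\le\e N2^{-s-2}$ points to $E\cap[1,N]$. There are at most two sources for each $s$, and $\sum_{s\ge1}2\cdot2^{-s-2}=\frac12$.
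\end{proof}

Later rules always leave some room.

\begin{lemma}\label{l:room}
Let $t\ge0$ and $1\le b\le t+1$, and let $n$ be coprime with $P_t$. Then some $n'\in[n]_{bP_t}$ is coprime with $P_{t+1}$ and lies in no source introduced at step $t+1$. For this number $R_{t+1}(n')=R_t(n)$.

In particular, for every $t$ there is a number $u_t$ which is coprime with $P_t$ and lies in no source from steps $1,\dots,t$.
\end{lemma}

\begin{proof}
Let $p=p(q_{t+1})$. The numbers $P_{t+1}$ and $pP_t$ have the same prime divisors, and $L_{t+1}\ge bP_t$.

If $p$ is chosen at step $t+1$, then $p>bP_t$ and $p>2$. So $[n]_{bP_t}$ contains a number $n'$ congruent neither to $0$ nor to $x_{t+1}$ modulo $p$, and this number works.

Otherwise $p$ divides $P_t$, so all elements of $[n]_{bP_t}$ are coprime with $P_{t+1}$. At most one source is introduced at step $t+1$. Its modulus exceeds $bP_t$, so it misses one of the numbers $n$ and $n+bP_t$.

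The last claim follows by induction on $t$, with $b=1$ and $u_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lusin}]
It remains to specify the numbers $N_t$ and the values \eqref{e:values}. For $N_t<n\le N_{t+1}$, the {\em default value} at $n$ is the least element of $R_t(n)$ which is at least $g(n)$. By Lemma~\ref{l:consistent}, it is smaller than $g(n)+M_t$. It equals $g(n)$ when $n\notin E$.

\smallskip
(1) Choose each $N_t$ so large that $w(n)\ge M_t$ for all $n>N_t$, and always use the default values. Then $g\le f\le g+w$, and Lemma~\ref{l:cont} gives the remaining properties.

\smallskip
(2) Let $(a_t,b_t,y_t)$, $t\in\IN$, be a sequence in which every element of $\IN^3$ occurs infinitely often. After introducing the rules of step $t$, consider the set
$$Z_t=\{z\in[a_t]_{b_t}:y_t\in R_t(z)\}.$$
If it is non-empty, then it is infinite by periodicity. In this case choose $z_t\in Z_t$ greater than $L_t$, take $N_{t+1}\ge z_t$, and put $f(z_t)=y_t$. At all other points use the default values. At most $\sum_tN/z_t\le\e N/4$ of the points $z_t$ lie in $[1,N]$. So, by Lemma~\ref{l:cont}, $f$ is continuous and $\e$-close to $g$.

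For any $y\in\IN$ there is $t$ with $(a_t,b_t,y_t)=(1,1,y)$. Then $u_t\in Z_t$, and so $f(z_t)=y$. Thus $f$ is surjective.

To see that $f$ is open, fix coprime $x,b\in\IN$. We must show that $f([x]_b)$ contains a neighborhood of $f(x)$. Put $t=b$ and write $P_t=P'P''$, where $P'$ is coprime with $x$ and every prime divisor of $P''$ divides $x$. By Theorem~\ref{CRT}, there is a number
$$n\in[x]_{bP'}\cap[u_t]_{P''}.$$
It is coprime with $P_t$, so $V:=R_t(n)$ is open. Consider a source from steps $1,\dots,t$ which contains $n$. Its modulus is a prime power, so it divides $P'$ or $P''$. It cannot divide $P''$, since the source does not contain $u_t$. Hence the source contains $x$. As $f$ obeys all the rules, it follows that $f(x)\in V$.

Applying Lemma~\ref{l:room} repeatedly, we find for every $s\ge t$ a number $n_s\in[x]_b$, coprime with $P_s$, such that $R_s(n_s)=V$. Given $y\in V$, choose $s\ge t$ with $(a_s,b_s,y_s)=(x,b,y)$. Then $n_s\in Z_s$, so $z_s\in[x]_b$ is defined and $f(z_s)=y$. Therefore $V\subset f([x]_b)$.

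\smallskip
(3) We require in addition that $N_t\ge g^{-1}(t)$ for all $t$. After introducing the rules of step $t$, check whether $t\in f([1,N_t])$. If not, choose $z_t\in[u_t]_{P_t}$ greater than $L_t$, take $N_{t+1}\ge z_t$, and put $f(z_t)=t$. This is allowed because $R_t(z_t)=\IN$.

Then go through the remaining numbers $n$ with $N_t<n\le N_{t+1}$ in increasing order. If $g(n)$ belongs to $R_t(n)$ and has not yet been used as a value, put $f(n)=g(n)$. Otherwise let $f(n)$ be a {\em substitute}: an unused element $v$ of the infinite set $R_t(n)$ with $g^{-1}(v)>2^{n+2}/\e$. The resulting map is bijective, and it is continuous by Lemma~\ref{l:cont}.

Suppose that $f(n)\ne g(n)$, where $N_t<n\le N_{t+1}$, $n\notin E$, and $n$ is none of the points $z_s$. Then $g(n)=f(n')$ for a number $n'\ne n$ treated earlier, and $f(n')\ne g(n')$ because $g$ is injective. If $n'=z_s$ for some $s\le t$, then $n=g^{-1}(s)\le N_s\le N_t$, which is false. So $f(n')$ is a substitute, and
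$$n=g^{-1}(f(n'))>2^{n'+2}/\e.$$
Since $n'$ determines $n$, at most $\sum_{n'\ge1}\e N2^{-n'-2}=\e N/4$ such numbers $n$ lie in $[1,N]$. The set $E$ and the points $z_s$ account for at most $\e N/2+\e N/4$ further points of $[1,N]$. Hence $f$ is $\e$-close to $g$.
\end{proof}

The first item of the next corollary answers the question posed in \cite[\S4]{BMT}.

\begin{corollary}
\begin{enumerate}
\item Every function from a finite subset of $\IN$ to $\IN$ extends to a continuous open surjection $\IN_\tau\to\IN_\tau$. In particular, the continuous self-maps of $\IN_\tau$ are dense in the product $\IN^\IN$ of discrete spaces, and hence in $(\IN_\tau)^\IN$.
\item Every injective function from a finite subset of $\IN$ to $\IN$ extends to a continuous bijection $\IN_\tau\to\IN_\tau$, and also to a closed embedding $\IN_\tau\to\IN_\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\e<1/N$, two $\e$-close functions agree on $[1,N]$. So the claims about surjections and bijections follow from Theorem~\ref{t:Lusin}. A finite injection is an approximation without charts, so Lemma~\ref{l:emb} provides the closed embedding.
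\end{proof}

In Theorem~\ref{t:Lusin} the function $w$ cannot be replaced by a constant, and the exceptional set cannot be required to have density zero.

\begin{example}
Let $f:\IN_\tau\to\IN_\tau$ be continuous. Then
\begin{enumerate}
\item the difference $f(n)-\lfloor\sqrt n\rfloor$ is unbounded;
\item the set $\{n:f(n)\ne n+1\}$ contains an infinite arithmetic progression.
\end{enumerate}
\end{example}

\begin{proof}
(1) Suppose that $|f(n)-\lfloor\sqrt n\rfloor|\le C$ for all $n$, where $C\in\IN$. Take a prime $q>\max\{2C+1,f(1)\}$ and a number $b$ with $f([1]_b)\subset[f(1)]_q$. Choose $v\ge b$ in $[f(1)+C+1]_q$. The $2v+1$ consecutive numbers $n$ with $\lfloor\sqrt n\rfloor=v$ include an element of $[1]_b$. For this element, $f(n)-f(1)$ is congruent modulo $q$ to one of $1,\dots,2C+1$, a contradiction.

(2) We may assume that $f(x)=x+1$ for some $x>1$. Let $q$ be a prime divisor of $x$. By continuity, $f([x]_b)\subset[1]_q$ for some $b$ coprime with $x$. Then $[x]_b\cap[1]_q$ is a class, and $f(n)\ne n+1$ on it.
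\end{proof}

Our results concern maps into the Golomb space. We do not have a comparable description of the maps out of it.

\begin{problem}
Characterize the Hausdorff continuous images and the retracts of the Golomb space.
\end{problem}

By Theorem~\ref{t:Lusin}, neither injectivity nor openness alone makes continuous self-maps rigid. This leaves the following question.

\begin{problem}
Is the identity the only continuous self-map of $\IN_\tau$ which is both injective and open?
\end{problem}

\begin{remark}
Let $R$ be a countable Dedekind domain with infinitely many maximal ideals. Its Golomb space \cite{CLP}, \cite{Spirito} is countable, first-countable and Hausdorff, and has no isolated points. The proof of Lemma~\ref{l:td}(4), with maximal ideals in place of primes, shows that it is locally totally disconnected. By Theorems~\ref{t:Golomb} and~\ref{t:cond}, each of these spaces embeds into $\IN_\tau$ as a closed subspace and also condenses onto $\IN_\tau$.
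\end{remark}

\begin{thebibliography}{99}

\bibitem{BMT} T.~Banakh, J.~Mioduszewski, S.~Turek, {\em On continuous self-maps and homeomorphisms of the Golomb space}, Comment. Math. Univ. Carolin. {\bf 59} (2018), 423--442; arXiv:1711.06749.

\bibitem{BST} T.~Banakh, D.~Spirito, S.~Turek, {\em The Golomb space is topologically rigid}, Comment. Math. Univ. Carolin. {\bf 62} (2021), 347--360.

\bibitem{BS} T.~Banakh, Y.~Stelmakh, {\em A universal coregular countable second-countable space}, Topology Appl. {\bf 309} (2022).

\bibitem{BStT} T.~Banakh, Y.~Stelmakh, S.~Turek, {\em The Kirch space is topologically rigid}, Topology Appl. {\bf 304} (2021), 107782.

\bibitem{Brown} M.~Brown, {\em A countable connected Hausdorff space}, Bull. Amer. Math. Soc. {\bf 59} (1953), Abstract 423.

\bibitem{CLP} P.~L.~Clark, N.~Lebowitz-Lockard, P.~Pollack, {\em A note on Golomb topologies}, Quaest. Math. {\bf 42} (2019), 73--86.

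\bibitem{Golomb} S.~W.~Golomb, {\em A connected topology for the integers}, Amer. Math. Monthly {\bf 66} (1959), 663--665.

\bibitem{Hall} R.~R.~Hall, {\em On pseudo-polynomials}, Mathematika {\bf 18} (1971), 71--77.

\bibitem{Kirch} A.~M.~Kirch, {\em A countable, connected, locally connected Hausdorff space}, Amer. Math. Monthly {\bf 76} (1969), 169--171.

\bibitem{Meng} Y.~Meng, {\em Rigidity and homeomorphism groups of arithmetic progression topologies}, preprint (2026), arXiv:2611.37289.

\bibitem{Sier} W.~Sierpi\'nski, {\em Sur une propri\'et\'e topologique des ensembles d\'enombrables denses en soi}, Fund. Math. {\bf 1} (1920), 11--16.

\bibitem{Spirito} D.~Spirito, {\em The Golomb topology on a Dedekind domain and the group of units of its quotients}, Topology Appl. {\bf 273} (2020), 107101.

\end{thebibliography}

\end{document}
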